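\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{{\mathrm{loc}}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}

\title[Extremal functions of Borel sets and analytic discs]{Siciak-Zahariuta extremal functions of Borel sets, boundary distributions of analytic discs and polynomial hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

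\begin{abstract}
We prove a disc formula, valid at every point, for the regularized Siciak-Zahariuta extremal function of an arbitrary bounded Borel subset of $\C^n$, with a version for unbounded sets and Borel weights. Earlier formulas required the set to be open. The proof constructs analytic discs whose boundary values have an exactly prescribed distribution. We also show that every point in the polynomial hull of a compact set is the centre of a bounded analytic disc with almost all its boundary values in a given neighbourhood of the set.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Let $\cL$ be the Lelong class of plurisubharmonic functions $u\not\equiv-\infty$ on $\C^n$ with $u\leq\log^+\|\cdot\|+c$ for some constant $c$. To a set $X\subset\C^n$ and a weight $q:X\to\R$ one associates the Siciak-Zahariuta extremal function
$$V_{X,q}=\sup\{u\in\cL: u\leq q\text{ on }X\},$$
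written $V_X$ when $q=0$, and its upper semicontinuous regularization $V_{X,q}^*$. In applications, notably to polynomial approximation, $X$ is usually compact and often has no interior: it may lie in $\R^n$, for instance.

A disc formula, in the sense of Poletsky, expresses such a supremum as an infimum over analytic discs. For a connected open set $X$, L\'arusson and Sigurdsson \cite{LS1}, extending a result of Lempert for convex sets, showed that $V_X(z)$ is the infimum of
$$J(f)=-\sum_{\zeta\in f^{-1}(H_\infty)}m_f(\zeta)\log|\zeta|$$
over the closed analytic discs $f$ in $\P^n$ with centre $z$ and boundary in $X$. Here $m_f(\zeta)$ is the multiplicity with which $f$ meets the hyperplane at infinity $H_\infty$ at $\zeta$. Magn\'usson and Sigurdsson \cite{MS} added an upper semicontinuous weight. In \cite{LS2}, L\'arusson and Sigurdsson removed connectedness from the unweighted formula. Their main theorem is that $V_X=E_{\cB^X}I$ for every open set $X$, where $\cB^X$ consists of the discs with a bounded lifting and almost all boundary values in $X$, and $I\geq J$ is a modified functional. They left open whether $V_X$ is the envelope of $J$ itself over the class $\cC^X$ of discs in $\cB^X$ of the form $F/B$, with $F$ bounded and $B$ a Blaschke product. Later, formulas were found on affine algebraic varieties by Drinovec Drnov\v sek and Forstneri\v c \cite{DF1}, and for quasiplurisubharmonic functions on $\P^n$ by Magn\'usson \cite{Mag}.

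All these formulas concern open sets. They reach a compact set only through its neighbourhoods, by discs that need not touch the set at all. For the relative extremal function, Poletsky \cite{Pol} and Edigarian and Sigurdsson \cite{ES} did go beyond open sets. In particular, it is proved in \cite{ES} that every point is the centre of a disc that maps all of the unit circle, except for a set of arbitrarily small measure, into a given nonpluripolar Borel set. A formula for $V_X^*$ calls for discs with almost every boundary value in $X$, together with sharp control of their poles.

Our main result, Theorem \ref{main}, provides such a formula for Borel sets and Borel weights. For a Borel set $X$ that is bounded or open, it states that
$$V_X^*(z)=\inf\{J(f): f\in\cC^X,\ f(0)=z,\ \sigma_f\text{ vanishes on pluripolar sets}\}$$
for every $z\in\C^n$, where $\sigma_f$ is the distribution of the boundary values of $f$. It follows that the formula $V_X=E_{\cB^X}I$ of \cite{LS2} holds outside a pluripolar set for every bounded Borel set, and everywhere for every regular compact set. It also follows that $V_X=E_{\cC^X}J$ for open sets, which answers the question above (Corollary \ref{sandwich}). Section 2 has examples showing that neither the condition on $\sigma_f$ nor the Borel hypothesis can simply be omitted.

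The formula is deduced by duality from a more precise one, in which the whole boundary distribution is prescribed. For the probability measures $\mu$ that we call tame, Theorem \ref{prescribed} states that
$$\sup_{u\in\cL}\Big(u(z)-\int u\,d\mu\Big)=\inf\{J(f): f\in\cC^{\C^n},\ f(0)=z,\ \sigma_f=\mu\}.$$
Every nonpluripolar Borel set carries a tame probability measure (Lemma \ref{tame}). The closest earlier results are the theorem of Bu and Schachermayer \cite{BS} that Jensen measures are weak limits of boundary distributions, and the constructions by Sundberg \cite{Sun} and Bishop \cite{Bis} of bounded holomorphic functions with rotation invariant boundary distributions in the plane. We use the gluing and separation arguments of \cite{BS} as one step of an iteration. The new point is that, when poles are allowed, a disc whose distribution is weakly close to a tame measure can be corrected at small cost in $J$, and a correction of small cost can be made nearly orthogonal to the disc. The discs therefore converge in $L^2$, and not only in distribution.

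The last section contains a formula with Nevanlinna discs in $\C^n$ and a result on the polynomial hull $\hat K$ of a compact set $K$. Given $a\in\hat K$ and a neighbourhood $U$ of $K$, Poletsky \cite{Pol} finds uniformly bounded discs centred at $a$ with a small part of the boundary outside $U$. L\'arusson and Sigurdsson \cite{LS2} find possibly unbounded discs, of small negative mass, with almost all boundary values in $U$. Theorem \ref{hulls} removes both errors at once: there is a bounded disc centred at $a$ with almost all boundary values in $U$. For connected circular sets, this is known from \cite{DF2}, even with discs that are continuous up to the boundary.

\medskip

We fix some notation. The unit disc is $\D$, the unit circle is $\T$, and $\sigma$ is the rotation invariant probability measure on $\T$. We identify $\C^n$ with $\P^n\setminus H_\infty$, where $H_\infty=\{z_0=0\}$. Analytic discs are holomorphic maps defined on $\D$; they are called closed if they extend holomorphically past $\overline\D$. A lifting of a disc in $\P^n$ is a holomorphic map $(f_0,\dots,f_n):\D\to\C^{n+1}\setminus\{0\}$ representing it. For a map $f$ on $\D$, the nontangential boundary map is $f^*$; see \cite{Gar} for Hardy space theory. The envelope of a functional $H$ over a class $\mathcal A$ of discs is $E_{\mathcal A}H(z)=\inf\{H(f):f\in\mathcal A,\ f(0)=z\}$, with $\inf\varnothing=\infty$. Measures are finite, positive and Borel. A measure is nonpluripolar if it vanishes on pluripolar Borel sets, and q.e.\ means outside a pluripolar set.

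We give $\cL$ the topology of $L^1_\loc(\C^n)$ and use the following standard facts \cite{BT,GZ,Kli}.
\begin{enumerate}
\item[(F1)] A countable union of pluripolar sets is pluripolar, and every pluripolar set lies in $\{v=-\infty\}$ for some $v\in\cL$.
\item[(F2)] If the supremum $V$ of a nonempty family in $\cL$ is less than $\infty$ on a nonpluripolar set, then $V^*\in\cL$ and $V^*=V$ q.e.
\item[(F3)] The set of $u\in\cL$ with maximum $0$ on the closed unit ball is compact. If $u_j\to u$ in $\cL$, then $(u_j)$ is locally uniformly bounded above and $\limsup u_j\leq u$ everywhere, with equality q.e.
\item[(F4)] Every nonpluripolar Borel set contains a compact set that carries a nonpluripolar probability measure.
\end{enumerate}

\section{Disc functionals and boundary distributions}

\noindent
Let $\cB$ be the class of analytic discs $f$ in $\P^n$ with $f(0)\in\C^n$ that have a bounded lifting $(f_0,\dots,f_n)$. Since $f_0^*\neq0$ a.e., the boundary map $f^*$ takes values in $\C^n$ a.e. The image $\sigma_f$ of $\sigma$ under $f^*$ is a probability measure on $\C^n$, the {\it boundary distribution} of $f$. As in \cite{LS2}, put
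$$I(f)=\inf\Big(\int_\T\log|f_0^*|\,d\sigma-\log|f_0(0)|\Big),$$
the infimum being over all bounded liftings. Jensen's formula gives $J\leq I$.

Let $\cC$ be the vector space of meromorphic maps $f=F/B$, where $F:\D\to\C^n$ is bounded and holomorphic and $B$ is a Blaschke product, possibly constant, with $B(0)\neq0$. Once common zeros have been divided out, $(B,F)$ is a bounded lifting of $f$, so $\cC\subset\cB$ and
$$I(f)=J(f)=-\log|B(0)|.$$
For any representation $f=F/B$ we have $J(f)\leq-\log|B(0)|$. Hence $J(f+g)\leq J(f)+J(g)$ on $\cC$. The elements of $\cC$ with $J=0$ are the bounded analytic discs in $\C^n$.

Let $X\subset\C^n$ be a Borel set. We write $\cB^X$ and $\cC^X$ for the classes of discs in $\cB$ and $\cC$ with $\sigma_f(X)=1$, and set
$$\cD^X=\{f\in\cC^X:\sigma_f\text{ is nonpluripolar}\}.$$
For a Borel function $q:X\to\R$ and $f\in\cB^X$, let
$$J_q(f)=J(f)+\int q\,d\sigma_f$$
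if $q$ is $\sigma_f$-integrable, and $J_q(f)=\infty$ otherwise. The easy half of each of our formulas comes from the following variant of Proposition 2 in \cite{LS2}.

\begin{proposition}
\label{inequality}
If $f\in\cB$ and $u\in\cL$, then
$$u(f(0))\leq I(f)+\int u\,d\sigma_f.$$
\end{proposition}

\begin{proof}
The function $v(z_0,\dots,z_n)=u(z_1/z_0,\dots,z_n/z_0)+\log|z_0|$ is locally bounded above near $\{z_0=0\}$, so it has a plurisubharmonic extension to $\C^{n+1}$. If $\tilde f$ is a bounded lifting of $f$, then $v\circ\tilde f$ is bounded above. The submean value inequality, Fatou's lemma and the upper semicontinuity of $v$ give
$$v(\tilde f(0))\leq\limsup_{r\to1}\int_\T v(\tilde f(r\zeta))\,d\sigma(\zeta)\leq\int_\T v\circ\tilde f^*\,d\sigma.$$
Since $\log|f_0^*|$ is integrable, this reads
$$u(f(0))+\log|f_0(0)|\leq\int u\,d\sigma_f+\int_\T\log|f_0^*|\,d\sigma.$$
Now take the infimum over $\tilde f$.
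\end{proof}

Discs in $\cD^X$ do not see pluripolar subsets of $X$, so the function that they can be expected to compute is
$$W_{X,q}=\sup\{u\in\cL:u\leq q\text{ q.e.\ on }X\}.$$
In the usual situations, this is the regularized extremal function. We include the standard argument.

\begin{proposition}
\label{W}
{\rm (a)} If $X$ is open and $q$ is upper semicontinuous, then $W_{X,q}=V_{X,q}^*=V_{X,q}$. \newline
{\rm (b)} If $q-\log^+\|\cdot\|$ is bounded below on $X$, for example if $X$ is bounded and $q=0$, then $W_{X,q}=V_{X,q}^*$.
\end{proposition}

\begin{proof}
If $X$ is pluripolar, then $W_{X,q}=\infty$, and $V_{X,q}=\infty$ q.e.\ by (F1); if $X$ is also open, then it is empty and $V_{X,q}=\infty$ everywhere. Suppose that $X$ is not pluripolar. By (F2), either $V^*_{X,q}\equiv-\infty$, or $V_{X,q}^*\in\cL$ and $V_{X,q}^*\leq q$ q.e.\ on $X$. Thus $V_{X,q}^*\leq W_{X,q}$.

Let $u\in\cL$ satisfy $u\leq q$ on $X\setminus P$, where $P$ is pluripolar. In case (a), averaging over small balls gives $u\leq q$ on $X$, so $u\leq V_{X,q}$. In case (b), take $v\in\cL$ with $v=-\infty$ on $P$, and subtract a constant so that $v\leq q$ on $X$. Then $(1-t)u+tv\leq V_{X,q}$ for $0<t<1$. Hence $u\leq V_{X,q}$ almost everywhere, and $u\leq V_{X,q}^*$ everywhere.
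\end{proof}

Three examples explain the form of the main theorem. First, let $X$ be the union of a closed ball and a point $p$ outside it. The constant disc at $p$ lies in $\cC^X$ and has $J=0<V_X^*(p)$. So a formula for $V_X^*$ that holds everywhere needs a smaller class than $\cC^X$.

Second, let $X=(\D\times\C)\cup(\C\times\{0\})\subset\C^2$. If $u\in\cL$ and $u\leq0$ on $X$, then $u\leq\log^+|z_1|$, so $u$ does not depend on $z_2$, and $u\leq0$. Thus $V_X^*=0$. But a disc $f\in\cB^X$ with centre $(z_1,z_2)$, $z_2\neq0$, has almost all its boundary values in $\D\times\C$, so $I(f)\geq\log^+|z_1|$ by Proposition \ref{inequality}. For general unbounded sets, we must therefore use $W_{X,q}$ in place of $V^*_{X,q}$.

Third, by Bernstein's construction, the closed unit ball is the union of two sets neither of which contains an uncountable compact set. One of them, say $X$, is not pluripolar, so $V_X^*$ is finite. Let $f\in\cB$ have $f^*\in X$ a.e. By Lusin's theorem, $f^*$ maps some compact set of positive measure continuously into $X$, and hence onto a countable set. Then $f^*$ is constant on a set of positive measure, so $f$ is constant. Thus some measurability hypothesis on $X$ is necessary.

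\section{A disc formula for Borel sets}

\noindent
Here is our main result.

\begin{theorem}
\label{main}
If $X$ is a Borel subset of $\C^n$ and $q:X\to\R$ is a Borel function, then
$$W_{X,q}=E_{\cD^X}J_q\quad\text{on }\C^n.$$
In particular, if $X$ is bounded or open, then $V_X^*=E_{\cD^X}J$.
\end{theorem}

The proof uses an auxiliary class of measures. Let $S_ru$ denote the convolution of $u$ with a standard radial smoothing kernel supported in the ball of radius $r$. For $u\in\cL$, the functions $S_ru\in\cL$ decrease to $u$ as $r\downarrow0$. In particular, $u\mapsto u(z)$ is upper semicontinuous on $\cL$. The set
$$\cL_0=\{u\in\cL:S_1u(0)=0\}$$
is convex, and it is compact by (F3). Each function in $\cL$ differs by a constant from one in $\cL_0$. We call a measure $\mu$ on $\C^n$ {\it tame} if it has compact support and
$$\tau_\mu(r)=\sup_{u\in\cL}\int(S_ru-u)\,d\mu\to0\quad\text{as }r\to0.$$
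Then every $u\in\cL$ is $\mu$-integrable, so $\mu$ is nonpluripolar by (F1). Also, $u\mapsto\int u\,d\mu$ is continuous on $\cL$, being a uniform limit of continuous functions. Conversely, by Dini's theorem on $\cL_0$, a compactly supported measure for which this functional is finite and continuous is tame. So these are essentially the compactly supported PC measures of Dinh and Sibony \cite{DS}. They form a convex cone, which contains all compactly supported measures with bounded Lebesgue density.

For a tame probability measure $\mu$, we set
$$V_\mu(z)=\sup_{u\in\cL}\Big(u(z)-\int u\,d\mu\Big).$$

\begin{theorem}
\label{prescribed}
If $\mu$ is a tame probability measure on $\C^n$ and $z\in\C^n$, then
$$V_\mu(z)=\inf\{J(f):f\in\cC,\ f(0)=z,\ \sigma_f=\mu\}<\infty.$$
\end{theorem}

We prove this in the next section. To derive Theorem \ref{main} from it, we need two lemmas. The first is a form of the minimax theorem \cite{Fan}. We give the proof because the value $\infty$ is allowed.

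\begin{lemma}
\label{minimax}
Let $G$ be a compact convex set in a topological vector space, and let $a\in\R$. Let $\mathcal F$ be a nonempty convex family of lower semicontinuous convex functions $G\to(-\infty,\infty]$. If each member of $\mathcal F$ is at most $a$ at some point of $G$, then there is a point of $G$ at which they all are.
\end{lemma}

\begin{proof}
If not, compactness gives $\Phi_1,\dots,\Phi_k\in\mathcal F$ and a real number $b>a$ with $\max_i\Phi_i\geq b$ on $G$. Let $Y$ be the set of $y\in\R^k$ for which there is $g\in G$ with $y_i\geq\Phi_i(g)$ for all $i$. It is convex and misses $(-\infty,b)^k$, and it is nonempty because the average of the $\Phi_i$ is in $\mathcal F$. By separation, there is a probability vector $t$ with $t\cdot y\geq b$ on $Y$. The $\Phi_i$ are bounded below, so for small $\delta>0$, the positive weights $t_i'=(1-\delta)t_i+\delta/k$ satisfy $t'\cdot y>a$ on $Y$. Then $\sum t_i'\Phi_i\in\mathcal F$ exceeds $a$ everywhere, a contradiction.
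\end{proof}

\begin{lemma}
\label{tame}
Every nonpluripolar Borel set contains the support of a tame probability measure.
\end{lemma}

The first step of the proof is a known argument going back to Cegrell \cite{Ceg}. The last is a change of density of the kind used in the Nikishin-Maurey factorization theory \cite{Mau}.

\begin{proof}
By (F4), there is a nonpluripolar probability measure $m$ with compact support in the given set. We claim that if $v_j\to v$ in $\cL$, then $v_j\to v$ in $m$-measure. As $v$ is finite $m$-a.e., it is enough to treat $\max\{v_j,-t\}$ and $\max\{v,-t\}$ for each $t$, so we may assume that the functions are uniformly bounded on $\supp m$. Suppose that a subsequence has a weak limit $w$ in $L^2(m)$. By Mazur's theorem, suitable convex combinations of its tails converge to $w$ $m$-a.e. They also converge to $v$ in $\cL$, so $w=v$ $m$-a.e.\ by (F3). It follows that $\int(v_j-v)\,dm\to0$. By (F3) and dominated convergence, $\int(v_j-v)^+\,dm\to0$ as well. Thus $v_j\to v$ in $L^1(m)$, proving the claim.

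Let $0<\epsilon<1$. There is $r>0$ such that
\begin{equation}
\label{inmeasure}
m\{S_ru-u>\epsilon\}\leq\epsilon\quad\text{for all }u\in\cL.
\end{equation}
Otherwise this would fail for sequences $r_j\to0$ and $u_j\to u$ in $\cL_0$. But then $S_{r_j}u_j\to u$ in $\cL$ too, so $S_{r_j}u_j-u_j\to0$ in $m$-measure by the claim.

Let $G$ be the weakly compact convex set of $g\in L^2(m)$ with $0\leq g\leq1$ and $\int g\,dm\geq1-\epsilon$. The functions
$$\Phi_u(g)=\int g\,(S_ru-u)\,dm\in[0,\infty],\qquad u\in\cL,$$
form a convex family. Each is convex and weakly lower semicontinuous, as one sees by truncating $S_ru-u$. By (\ref{inmeasure}), the characteristic function of $\{S_ru-u\leq\epsilon\}$ is a point of $G$ where $\Phi_u\leq\epsilon$. Lemma \ref{minimax} yields $g\in G$ with $\Phi_u(g)\leq\epsilon$ for all $u$. The set $A_\epsilon=\{g\geq\frac12\}$ then satisfies
$$m(A_\epsilon)\geq1-2\epsilon\quad\text{and}\quad\sup_{u\in\cL}\int_{A_\epsilon}(S_ru-u)\,dm\leq2\epsilon,$$
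and the second inequality persists for smaller $r$. Let $A$ be the intersection of the sets $A_\epsilon$ for $\epsilon=8^{-k}$, $k\geq1$. Then $m(A)\geq5/7$, and the normalized restriction of $m$ to $A$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f\in\cD^X$, $u\in\cL$, and $u\leq q$ q.e.\ on $X$, then $u\leq q$ holds $\sigma_f$-a.e., so $u(f(0))\leq J_q(f)$ by Proposition \ref{inequality}. Hence $W_{X,q}\leq E_{\cD^X}J_q$.

For the converse, we may assume that $X$ is not pluripolar, since otherwise $W_{X,q}=\infty$. Fix $z\in\C^n$ and a real number $a<E_{\cD^X}J_q(z)$. We must show that $W_{X,q}(z)\geq a$. Let $\cM$ be the convex set of tame probability measures $\mu$ such that $\supp\mu\subset X$ and $q$ is bounded on $\supp\mu$. Every nonpluripolar Borel set $Y\subset X$ carries a measure in $\cM$: apply Lemma \ref{tame} to $Y\cap\{|q|\leq k\}$, which by (F1) is nonpluripolar for large $k$.

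The functions
$$\Phi_\mu(u)=\int(u-q)\,d\mu-u(z),\qquad\mu\in\cM,$$
form a nonempty convex family of lower semicontinuous convex functions $\cL_0\to(-\infty,\infty]$. A disc $f\in\cC$ with $\sigma_f\in\cM$ lies in $\cD^X$, so Theorem \ref{prescribed} gives
$$\inf_{\cL_0}\Phi_\mu=-V_\mu(z)-\int q\,d\mu\leq-E_{\cD^X}J_q(z)<-a.$$
By Lemma \ref{minimax}, there is $u\in\cL_0$ with $\Phi_\mu(u)\leq-a$ for all $\mu\in\cM$. In particular, $u(z)$ is finite. The function $v=u-u(z)+a\in\cL$ satisfies $\int(v-q)\,d\mu\leq0$ for all $\mu\in\cM$. So the Borel set $\{x\in X:v(x)>q(x)\}$ carries no measure in $\cM$, and is therefore pluripolar. Thus $W_{X,q}(z)\geq v(z)=a$. The last assertion of the theorem follows from Proposition \ref{W}.
\end{proof}

With no condition on the boundary distributions, we obtain the following extension of Theorem 1 in \cite{LS2}.

\begin{corollary}
\label{sandwich}
Let $X$ be a Borel subset of $\C^n$ that is bounded or open. Then
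$$V_X\leq E_{\cB^X}I\leq E_{\cC^X}J\leq V_X^*.$$
The four functions agree outside a pluripolar set. They agree everywhere if $V_X^*=0$ on $X$, in particular if $X$ is open or is a regular compact set.
\end{corollary}

\begin{proof}
The first inequality follows from Proposition \ref{inequality}, the second from $I=J$ on $\cC$, and the third from Theorem \ref{main}. By (F1) and (F2), $V_X=V_X^*$ q.e. If $X\neq\varnothing$ and $V_X^*=0$ on $X$, then $V_X^*$ is one of the functions whose supremum is $V_X$.
\end{proof}

\section{Discs with a prescribed boundary distribution}

\noindent
We now prove Theorem \ref{prescribed}. Fix a tame probability measure $\mu$ and a point $z\in\C^n$. Let $\Omega$ be an open ball, with centre $0$ and radius $R$, containing $z$ and $\supp\mu$. The weak topology on probability measures on $\overline\Omega$ is given by the metric
$$\kappa(\rho,\rho')=\sup\Big\{\int\varphi\,d\rho-\int\varphi\,d\rho':\varphi\text{ is $1$-Lipschitz}\Big\}.$$
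For such a measure $\rho$, put
$$\Lambda(\rho)=\sup_{u\in\cL}\Big(\int u\,d\rho-\int u\,d\mu\Big)\geq0.$$
By the compactness of $\cL_0$, the functions $S_ru$, $u\in\cL$, have a common Lipschitz constant $L_r$ on $\overline\Omega$. Since $u\leq S_ru$, we get $\Lambda(\rho)\leq L_r\kappa(\rho,\mu)+\tau_\mu(r)$ for every $r>0$. Hence $\Lambda$ is finite, in particular $V_\mu(z)=\Lambda(\delta_z)<\infty$, and
\begin{equation}
\label{cost}
\Lambda(\rho)\to0\quad\text{as }\kappa(\rho,\mu)\to0.
\end{equation}

The key lemma says that a disc $f$ can be given a distribution as close to $\mu$ as we like, at a cost of little more than $\Lambda(\sigma_f)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\T,\C^n)$.

\begin{lemma}
\label{step}
Let $f\in\cC$ with $\supp\sigma_f\subset\Omega$. For every $c>\Lambda(\sigma_f)$ and $\epsilon>0$, there is $g\in\cC$ such that:
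\begin{enumerate}
\item[(i)] $g(0)=0$ and $J(g)<c$.
\item[(ii)] $\supp\sigma_{f+g}\subset\Omega$ and $\kappa(\sigma_{f+g},\mu)<\epsilon$.
\item[(iii)] $|\langle f^*,g^*\rangle|\leq4R^2\sqrt c$.
\end{enumerate}
\end{lemma}

We first deduce the theorem. Successive correction of discs was used in \cite{Pol} and \cite{ES}, where the corrections are uniformly small. Ours are small only in $L^2$, because they are nearly orthogonal to what has already been built, much as in Aleksandrov's construction of inner functions \cite{Ale}.

\begin{proof}[Proof of Theorem \ref{prescribed}]
By Proposition \ref{inequality}, $V_\mu(z)$ is at most the infimum. Let $\epsilon>0$. Put $c_0=V_\mu(z)+\epsilon/2$ and $c_k=4^{-k}\epsilon$ for $k\geq1$. By (\ref{cost}), for each $k\geq1$ there is $\epsilon_k\in(0,2^{-k})$ such that $\kappa(\rho,\mu)<\epsilon_k$ implies $\Lambda(\rho)<c_k$. Let $f_0$ be the constant disc at $z$, so that $\Lambda(\sigma_{f_0})<c_0$. Repeated use of Lemma \ref{step} gives discs $f_{k+1}=f_k+g_k$ in $\cC$, $k\geq0$, with $\supp\sigma_{f_{k+1}}\subset\Omega$, $g_k(0)=0$, and
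$$J(g_k)<c_k,\qquad\kappa(\sigma_{f_{k+1}},\mu)<\epsilon_{k+1},\qquad|\langle f_k^*,g_k^*\rangle|\leq4R^2\sqrt{c_k}.$$
The function $\|\cdot\|^2$ is $2R$-Lipschitz on $\overline\Omega$, so for $k\geq1$,
\begin{align*}
\|g_k^*\|_2^2&=\|f_{k+1}^*\|_2^2-\|f_k^*\|_2^2-2\operatorname{Re}\langle f_k^*,g_k^*\rangle\\
&\leq2R(\epsilon_k+\epsilon_{k+1})+8R^2\sqrt{c_k}\leq(3R+8R^2\sqrt\epsilon)\,2^{-k}.
\end{align*}
Thus $\sum\|g_k^*\|_2<\infty$, and $(f_k^*)$ converges in $L^2$.

Write $g_k=G_k/B_k$ with $-\log|B_k(0)|=J(g_k)$. Since $\sum J(g_k)<\infty$, the zeros of all the $B_k$ together, with multiplicities added, are the zeros of a Blaschke product $B$, and
$$-\log|B(0)|=\sum_{k\geq0}J(g_k)<V_\mu(z)+\epsilon.$$
Each $Bf_k$ is bounded and holomorphic, with boundary values of norm at most $R$, and $(Bf_k)(0)=B(0)z$. As $|B^*|=1$ a.e., the sequence $(Bf_k)$ converges in $H^2$ to a holomorphic map $F$ with $\|F\|\leq R$ and $F(0)=B(0)z$. The disc $f=F/B\in\cC$ has $f(0)=z$ and $J(f)<V_\mu(z)+\epsilon$. Finally, $f_k^*\to f^*$ in $L^2$, so $\sigma_f$ is the weak limit of $\sigma_{f_k}$, which is $\mu$.
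\end{proof}

It remains to prove Lemma \ref{step}. Let $\cH$ be the set of closed analytic discs $h$ in $\P^n$ with $h(0)=0\in\C^n$ and $h(\T)\subset\C^n$. Such a disc is of the form $H/b$, where $H$ is a closed analytic disc in $\C^n$ with $H(0)=0$, and $b$ is a finite Blaschke product with $b(0)=e^{-J(h)}$. We have $\int_\T hb\,d\sigma=0$ and $\int_\T|1-b|^2\,d\sigma=2-2b(0)\leq2J(h)$, so
\begin{equation}
\label{mean}
\Big\|\int_\T h\,d\sigma\Big\|=\Big\|\int_\T h(1-b)\,d\sigma\Big\|\leq\sqrt{2J(h)}\,\max_\T\|h\|.
\end{equation}
A {\it simple family} $\mathbf h=(h_\zeta)_{\zeta\in\T}$ is a map $\T\to\cH$ that takes finitely many values, each on a Borel set. We put $J(\mathbf h)=\int_\T J(h_\zeta)\,d\sigma(\zeta)$.

The next lemma merges a simple family into a single disc. The outer functions in the proof are those of Bu and Schachermayer \cite{BS}, also used in \cite{LS2}, and the factor $\zeta^N$ is Poletsky's device. The averaging that rules out singular factors is the one behind Rudin's extension of Frostman's theorem \cite{Rud}.

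\begin{lemma}
\label{gluing}
Let $\mathbf h$ be a simple family and $\delta>0$. There are discs $g_N\in\cC$ and measurable maps $\eta_N:\T\to\T$, $N\geq1$, such that:
\begin{enumerate}
\item[(a)] $g_N(0)=0$ and $J(g_N)\leq J(\mathbf h)$.
\item[(b)] $\|g_N^*(\zeta)-h_\zeta(\eta_N(\zeta))\|\leq\delta$ for almost every $\zeta\in\T$.
\item[(c)] If $\Phi:\T\times\T\to\C$ is bounded, measurable in the first variable and continuous in the second, then
$$\lim_{N\to\infty}\int_\T\Phi(\zeta,\eta_N(\zeta))\,d\sigma(\zeta)=\int_{\T\times\T}\Phi\,d(\sigma\times\sigma).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf h$ take the values $h_j=H_j/b_j$ on the sets $A_j$, $j=1,\dots,k$, of a Borel partition of $\T$. Choose $s\in(0,1)$ so that on $\{|\zeta|\leq s\}$, no $b_j$ vanishes and $\|h_j\|\leq\delta/k$ for all $j$. Let $\alpha_j$ be an outer function with $|\alpha_j^*|=1$ a.e.\ on $A_j$ and $|\alpha_j^*|=s$ a.e.\ elsewhere. Fix $N$, and define $\gamma_j:\D\to\D$ by $\gamma_j(\zeta)=\zeta^N\alpha_j(\zeta)$.

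Let $a$ be a zero of $b_j$, so $s<|a|<1$. For $t\in\T$, let $\theta_t$ be the inner factor and $\beta_t$ the Blaschke factor of $t\gamma_j-a$. Since $\gamma_j(0)=0$,
\begin{align*}
-\log|\theta_t(0)|&=\int_\T\log|t\gamma_j^*-a|\,d\sigma-\log|a|,\\
-\log|\beta_t(0)|&=\lim_{r\uparrow1}\int_\T\log|t\gamma_j(r\zeta)-a|\,d\sigma(\zeta)-\log|a|,
\end{align*}
and the limit is increasing. Now $\int_\T\log|tw-a|\,d\sigma(t)=\log\max\{|w|,|a|\}$ is a bounded continuous function of $w\in\overline\D$. By Fubini's theorem and monotone and dominated convergence, the two displayed quantities have the same mean over $t\in\T$, namely
$$\int_\T\log\max\{|\gamma_j^*|,|a|\}\,d\sigma-\log|a|=-\sigma(A_j)\log|a|.$$
The first is never smaller than the second, so they agree for almost every $t$. For such $t$, the function $\theta_t$ is a Blaschke product.

Up to a unimodular constant, $b_j(t\gamma_j)$ is the product of the functions $(t\gamma_j-a)/(1-\bar at\gamma_j)$ over the zeros $a$ of $b_j$, and the denominators are outer. So for almost every $t$, the inner factor of $b_j(t\gamma_j)$ is a Blaschke product $B_{j,t}$, and the mean of $-\log|B_{j,t}(0)|$ over $t$ is $\sigma(A_j)J(h_j)$. The outer factor of $b_j(t\gamma_j)$ has a bounded reciprocal, because $b_j$ has no zeros on the circles of radii $s$ and $1$. Therefore $h_j(t\gamma_j)\in\cC$ and $J(h_j(t\gamma_j))\leq-\log|B_{j,t}(0)|$ for almost every $t$. Since $J$ is subadditive, we can choose $t=t_N$ so that
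$$g_N=\sum_{j=1}^kh_j(t_N\gamma_j)$$
lies in $\cC$ and has $J(g_N)\leq\sum\sigma(A_j)J(h_j)=J(\mathbf h)$. This gives (a).

Let $\alpha:\T\to\T$ equal $\alpha_j^*$ a.e.\ on $A_j$, and set $\eta_N(\zeta)=t_N\zeta^N\alpha(\zeta)$. Almost everywhere on $A_j$, the $j$th term of $g_N$ has boundary value $h_j\circ\eta_N$, and every other term has boundary value of norm at most $\delta/k$. This gives (b).

If $\Phi(\zeta,\eta)=\psi(\zeta)\eta^m$, with $\psi$ bounded and measurable and $m$ an integer, then (c) is trivial for $m=0$, and follows from the Riemann-Lebesgue lemma applied to $\psi\alpha^m$ for $m\neq0$. In general, the Fej\'er means $\Phi_M$ of $\Phi$ in the second variable are finite sums of such functions, and
$$\int_\T\max_{\eta\in\T}|\Phi_M(\zeta,\eta)-\Phi(\zeta,\eta)|\,d\sigma(\zeta)\to0$$
as $M\to\infty$, by dominated convergence. This gives (c).
\end{proof}

We shall use the following special case of Theorem 2 of Magn\'usson and Sigurdsson \cite{MS}. If $\varphi:\overline\Omega\to\R$ is continuous, then for every $x\in\C^n$,
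\begin{equation}
\label{MSformula}
V_{\Omega,\varphi}(x)=\inf\Big\{J(h)+\int_\T\varphi(x+h)\,d\sigma:h\in\cH,\ x+h(\T)\subset\Omega\Big\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{step}]
Let $K=\supp\sigma_f$. After a change on a null set, $f^*$ is a Borel map $\T\to K$. For a simple family $\mathbf h$, let $\rho_{\mathbf h}$ be the image of $\sigma\times\sigma$ under the map
$$(\zeta,\eta)\mapsto f^*(\zeta)+h_\zeta(\eta).$$
By Fubini's theorem and continuity in $\eta$, we have $f^*(\zeta)+h_\zeta(\T)\subset\supp\rho_{\mathbf h}$ for almost every $\zeta$. Call $\mathbf h$ admissible if $\supp\rho_{\mathbf h}\subset\Omega$. The zero family is admissible. Give $C(\overline\Omega,\R)^*$ the weak-star topology, and let $Q$ be the closure in $C(\overline\Omega,\R)^*\times\R$ of
$$\{(\rho_{\mathbf h},p):\mathbf h\text{ is admissible and }p\geq J(\mathbf h)\}.$$

The set $Q$ is convex. To see this, take admissible families $\mathbf h$ and $\mathbf h'$, and form the admissible family that equals $\mathbf h$ on $\{\zeta:\operatorname{Im}\zeta^N>0\}$ and $\mathbf h'$ elsewhere. As $N\to\infty$, the characteristic function of this set tends weak-star to $\frac12$ in $L^\infty(\T)$. So the measure of the new family tends to $\frac12(\rho_{\mathbf h}+\rho_{\mathbf h'})$, and its value of $J$ tends to $\frac12(J(\mathbf h)+J(\mathbf h'))$. Hence the closed set $Q$ contains the midpoint of any two of its points.

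We claim that $(\mu,\Lambda(\sigma_f))\in Q$. If not, the Hahn-Banach theorem gives $\varphi\in C(\overline\Omega,\R)$ and $\lambda\in\R$ with
\begin{equation}
\label{separation}
\int\varphi\,d\mu+\lambda\Lambda(\sigma_f)<\inf_{(\rho,p)\in Q}\Big(\int\varphi\,d\rho+\lambda p\Big).
\end{equation}
Since $p$ can be arbitrarily large, $\lambda\geq0$. Since $p\geq0$ on $Q$, the inequality survives a small increase in $\lambda$. After rescaling, we may thus assume that $\lambda=1$.

By Proposition \ref{W}(a) and (F2), the function $u=V_{\Omega,\varphi}$ is in $\cL$, and $u\leq\varphi$ on $\Omega$. Let $v>u$ be a continuous function on $K$. For each $x\in K$, formula (\ref{MSformula}) provides $h\in\cH$ with
$$x+h(\T)\subset\Omega\quad\text{and}\quad J(h)+\int_\T\varphi(x+h)\,d\sigma<v(x).$$
With $h$ fixed, both conditions hold throughout a compact neighbourhood of $x$ in $K$. Cover $K$ by finitely many such neighbourhoods, and let $h_\zeta$ be the disc belonging to the first one that contains $f^*(\zeta)$. This defines an admissible family with
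$$\int\varphi\,d\rho_{\mathbf h}+J(\mathbf h)\leq\int v\,d\sigma_f.$$
Letting $v$ decrease to $u$, we see that the right-hand side of (\ref{separation}) is at most
$$\int u\,d\sigma_f\leq\int u\,d\mu+\Lambda(\sigma_f)\leq\int\varphi\,d\mu+\Lambda(\sigma_f).$$
This contradiction proves the claim.

Consequently, there is an admissible family $\mathbf h$ with $J(\mathbf h)<c$ and $\kappa(\rho_{\mathbf h},\mu)<\epsilon/2$. Apply Lemma \ref{gluing} to it with
$$0<\delta<\min\{\epsilon/2,\ R\sqrt c,\ \dist(\supp\rho_{\mathbf h},\partial\Omega)\}.$$
We show that $g=g_N$ has the required properties for large $N$. Property (i) follows from (a). Let $\rho_N$ be the distribution of $\zeta\mapsto f^*(\zeta)+h_\zeta(\eta_N(\zeta))$. It is carried by $\supp\rho_{\mathbf h}$, and $\rho_N\to\rho_{\mathbf h}$ weakly by (c). By (b), $\supp\sigma_{f+g_N}\subset\Omega$ and $\kappa(\sigma_{f+g_N},\rho_N)\leq\delta$. This gives (ii) for large $N$. Finally, $\|f^*\|\leq R$, and $\max_\T\|h_\zeta\|\leq2R$ for almost every $\zeta$. By (b), (c), (\ref{mean}) and the Cauchy-Schwarz inequality,
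\begin{align*}
\limsup_{N\to\infty}|\langle f^*,g_N^*\rangle|&\leq R\delta+R\int_\T\Big\|\int_\T h_\zeta\,d\sigma\Big\|\,d\sigma(\zeta)\\
&\leq R\delta+2R^2\sqrt{2J(\mathbf h)}\leq(1+2\sqrt2)R^2\sqrt c.
\end{align*}
Since $1+2\sqrt2<4$, (iii) holds for large $N$.
\end{proof}

\section{Discs without poles and a characterization of polynomial hulls}

\noindent
A Nevanlinna disc is an analytic disc in $\C^n$ whose components are quotients of bounded holomorphic functions. Its negative mass $\nu(f)$, introduced in \cite{LS2}, is the total mass of the least measure on $\T$ that dominates the measures of the singular denominators in the canonical factorizations of the components. By Proposition 3 in \cite{LS2}, every Nevanlinna disc lies in $\cB$ and has $\nu(f)=I(f)$. For a Borel set $X$, let $\mathcal E^X$ be the class of Nevanlinna discs $f$ such that $\sigma_f$ is nonpluripolar and $\sigma_f(X)=1$. We define $\nu_q$ from $\nu$ in the same way as $J_q$ from $J$. The covering argument of \cite{LS2} turns our formulas into formulas for discs that stay in $\C^n$.

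\begin{theorem}
\label{nevanlinna}
If $X$ is a Borel subset of $\C^n$ and $q:X\to\R$ is a Borel function, then
$$W_{X,q}=E_{\mathcal E^X}\nu_q.$$
If $\mu$ is a tame probability measure, then $V_\mu$ is the envelope of $\nu$ over the Nevanlinna discs with boundary distribution $\mu$.
\end{theorem}

\begin{proof}
By Proposition \ref{inequality} and Theorems \ref{main} and \ref{prescribed}, it suffices to find, for each $f\in\cC$, a Nevanlinna disc $g$ with $g(0)=f(0)$, $\sigma_g=\sigma_f$ and $\nu(g)\leq J(f)$. Write $f=F/B$ with $J(f)=-\log|B(0)|$, and let $\phi:\D\to\D\setminus B^{-1}(0)$ be a universal covering map fixing $0$. Its radial limits lie in $\T\cup B^{-1}(0)$, and each of the countably many zeros of $B$ is a radial limit only on a null set. So $\phi$ is inner. Hence $\phi^*$ preserves $\sigma$, and $(G\circ\phi)^*=G^*\circ\phi^*$ a.e.\ for every bounded holomorphic function $G$. The Nevanlinna disc $g=f\circ\phi$ therefore has the same centre and boundary distribution as $f$. Its lifting $(B\circ\phi,F\circ\phi)$ shows that $\nu(g)=I(g)\leq-\log|B(0)|$.
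\end{proof}

\begin{corollary}
A Borel set $X\subset\C^n$ is nonpluripolar if and only if every point of $\C^n$ is the centre of a Nevanlinna disc with almost all its boundary values in $X$.
\end{corollary}

\begin{proof}
If $X$ is nonpluripolar, use Lemma \ref{tame}, Theorem \ref{nevanlinna} and the finiteness of $V_\mu$. If $X\subset\{v=-\infty\}$ with $v\in\cL$, then by Proposition \ref{inequality}, $v=-\infty$ at the centre of every such disc.
\end{proof}

Applied to discs without poles, Lemma \ref{gluing} produces bounded discs. This lets us replace the condition $\nu(f)<\epsilon$ in Corollary 1(iii) of \cite{LS2} by boundedness, and so by $\nu(f)=0$.

\begin{theorem}
\label{hulls}
For a compact set $K\subset\C^n$ and a point $a\in\C^n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $a\in\hat K$.
\item[(ii)] For every neighbourhood $U$ of $K$, there is a bounded analytic disc $f$ in $\C^n$ with $f(0)=a$ and $f^*\in U$ almost everywhere.
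\end{enumerate}
\end{theorem}

One cannot replace $U$ by $K$, since $\hat K\neq K$ need not contain any nonconstant disc \cite{Sto}. Nor can one ask for a disc that is continuous on $\overline\D$ and maps all of $\T$ into $U$: see \cite{DF2} for a disconnected counterexample and \cite{Por} for a connected one.

We use Poletsky's theorem in the following form (\cite{Pol}; see Corollary 2.3 in \cite{DF2}, whose discs become closed after a slight dilation). For $x\in\hat K$ and $\delta>0$, there is a closed analytic disc $P$ in $\C^n$ with $P(0)=x$,
\begin{equation}
\label{poletsky}
\dist(P,\hat K)<\delta\text{ on }\overline\D,\qquad\sigma\{\eta\in\T:\dist(P(\eta),K)\geq\delta\}<\delta.
\end{equation}

\begin{proof}
If (ii) holds, then $|p(a)|\leq\sup_U|p|$ for every polynomial $p$ and every neighbourhood $U$ of $K$, so $a\in\hat K$.

Conversely, let $a\in\hat K$ and $0<\epsilon<1$, and put $r_k=(1-2^{-k})\epsilon$. We construct bounded analytic discs $f_k$ centred at $a$ and Borel sets $\T=Z_0\supset Z_1\supset\cdots$ with $\sigma(Z_k)\leq2^{-k}$, such that:
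\begin{enumerate}
\item[(A)] $\dist(f_k^*,\hat K)\leq r_k$ a.e.\ on $Z_k$.
\item[(B)] $\dist(f_k^*,K)\leq r_k$ a.e.\ on $\T\setminus Z_k$.
\item[(C)] $\|f_{k+1}^*-f_k^*\|\leq r_{k+1}-r_k$ a.e.\ on $\T\setminus Z_k$.
\end{enumerate}
Let $f_0$ be the constant disc at $a$. Given $f_k$ and $Z_k$, put $\delta=(r_{k+1}-r_k)/4$, so $\delta<2^{-k-1}$. Using (A) and a finite $\delta$-net in $\hat K$, choose a Borel map $Z_k\to\hat K$, $\zeta\mapsto x_\zeta$, with finitely many values and $\|f_k^*(\zeta)-x_\zeta\|\leq r_k+\delta$ a.e. For each value $x$, fix a disc $P_x$ centred at $x$ and satisfying (\ref{poletsky}). Set $h_\zeta=P_{x_\zeta}-x_\zeta$ for $\zeta\in Z_k$, and $h_\zeta=0$ otherwise. This is a simple family with $J(\mathbf h)=0$, so the discs $g_N$ given by Lemma \ref{gluing} are bounded analytic discs in $\C^n$. Define
$$f_{k+1}=f_k+g_N,\qquad Z_{k+1}=\{\zeta\in Z_k:\dist(P_{x_\zeta}(\eta_N(\zeta)),K)\geq2\delta\}.$$
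Let $\psi:\C^n\to[0,1]$ be continuous, equal to $0$ where $\dist(\cdot,K)\leq\delta$ and to $1$ where $\dist(\cdot,K)\geq2\delta$. Apply part (c) of the lemma to the function that equals $\psi(P_{x_\zeta}(\eta))$ for $\zeta\in Z_k$ and $0$ otherwise. By (\ref{poletsky}), its integral is less than $\delta$, so we can fix $N$ with $\sigma(Z_{k+1})\leq2^{-k-1}$.

By part (b), $\|g_N^*\|\leq\delta$ a.e.\ off $Z_k$. This gives (C), and also (B) for $f_{k+1}$ off $Z_k$. For almost every $\zeta\in Z_k$, the point $f_{k+1}^*(\zeta)$ lies within $r_k+2\delta$ of $P_{x_\zeta}(\eta_N(\zeta))$. The latter point is within $\delta$ of $\hat K$, and within $2\delta$ of $K$ if $\zeta\notin Z_{k+1}$. As $r_k+4\delta=r_{k+1}$, both (A) and (B) hold for $k+1$.

By (A) and (B), the discs $f_k$ are uniformly bounded. Almost every point of $\T$ lies outside $Z_k$ for all large $k$, so $(f_k^*)$ converges a.e.\ by (C). Hence $(f_k)$ converges in $H^2$ to a bounded analytic disc $f$ with $f(0)=a$, and $\dist(f^*,K)\leq\epsilon$ a.e.\ by (B). Taking $\epsilon$ small gives (ii).
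\end{proof}

\end{document}
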